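\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\hZ}{\tfrac12\mathbf{Z}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}

\title{Word maps on finitely generated simple left orderable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

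\begin{abstract}
We determine the image of every word map on the finitely generated simple left orderable groups $G_\rho$ of Hyde and Lodha. A nontrivial word is surjective if it is not a proper power, and has width exactly two otherwise. In particular every element is a single commutator, where Hyde, Lodha, Navas and Rivas needed three. Moreover, the variables can be confined to arbitrary nontrivial conjugacy classes: a nontrivial word that is neither a proper power nor conjugate to a letter still takes every nonidentity value. The proof starts from an approximate solution, and moves its errors to places where they can be cancelled. These places are built from a left order on the one-relator group defined by the word.
\end{abstract}

\bigskip

The first finitely generated simple left orderable groups were found by Hyde and Lodha \cite{HL}, in answer to a question of Rhemtulla. They are the groups $G_\rho<\mathrm{Homeo}^+(\R)$ attached to the \emph{quasi-periodic labellings}
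$$\rho:\hZ\to\{a,a^{-1},b,b^{-1}\}.$$
(Definitions are recalled in the preliminaries.) Hyde, Lodha, Navas and Rivas \cite{HLNR} proved that three commutators suffice to express any element of $G_\rho$. Since then, Fournier-Facio and Lodha \cite{FFL} have shown that the second bounded cohomology of $G_\rho$ with trivial real coefficients vanishes, and Fedorynski and Lodha \cite{FL} that $G_\rho$ is uniformly simple.

We consider the same problem with the commutator replaced by an arbitrary \emph{word}, that is, an element $w$ of the free group on $x_1,\dots,x_k$. The word is a \emph{proper power} if $w=v^m$ for some word $v$ and some $m\geq2$. Our main result is as follows.

\begin{thm}\label{main}
Let $\rho$ be a quasi-periodic labelling. Let $w$ be a nontrivial word in $x_1,\dots,x_k$ which is not a proper power and is not conjugate to any $x_l^{\pm1}$. Then for all nontrivial conjugacy classes $C_1,\dots,C_k$ of $G_\rho$ and every $f\in G_\rho\setminus\{1\}$, there are $g_1\in C_1,\dots,g_k\in C_k$ such that
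$$w(g_1,\dots,g_k)=f.$$
\end{thm}

The \emph{width} of $w$ in a group is the least $N$ such that every element of the subgroup generated by the values of $w$ is a product of at most $N$ values and inverses of values. Theorem \ref{main} gives the image and the width of every word.

\begin{cor}\label{images}
Let $w=v^m$ be a nontrivial word, where $m\geq1$ and $v$ is not a proper power. The set of values of $w$ on $G_\rho$ is $\{g^m\mid g\in G_\rho\}$. If $m=1$, then $w$ is surjective. If $m\geq2$, then $w$ is not surjective, and every element of $G_\rho$ is a product of two of its values.
\end{cor}

For instance, all Engel words are surjective on $G_\rho$, and so are the words $x_1^rx_2^s$ with $rs\neq0$. For the commutator we obtain the optimal form of the main theorem of \cite{HLNR}.

\begin{cor}\label{ore}
Every element of $G_\rho$ is a commutator. For a nonidentity element, the two entries can be taken from any two prescribed nontrivial conjugacy classes.
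\end{cor}

\begin{remark}\label{sharp}
The hypotheses of Theorem \ref{main} are necessary: for each excluded word, the conclusion fails for every choice of the classes. Nor can one allow $f=1$, as is shown by $w=x_1x_2$ with $C_2\neq C_1^{-1}$.
\end{remark}

Corollary \ref{images} is an analogue of the theorem of Lyndon and Mycielski that a word which is not a proper power is surjective on the symmetric group of an infinite set (see \cite{DM}). The corresponding problem for full groups of order automorphisms was studied by Adeleke and Holland \cite{AH}. In those uncountable groups a solution can be assembled in infinitely many steps, whereas an element of $G_\rho$ is described by finitely many data. In the opposite direction, there are finitely generated simple left orderable groups of infinite commutator width \cite{HLR}.

We deduce Theorem \ref{main} from the following statement, in which one variable is left unconstrained.

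\begin{prop}\label{technical}
Let $w$ be a cyclically reduced word in $x_0,\dots,x_k$ of length at least $2$, which involves $x_0$ and is not a proper power. Let $f,f_1,\dots,f_k\in G_\rho\setminus\{1\}$. Then there are $g_0,\dots,g_k\in G_\rho$ such that $g_l$ is conjugate to $f_l$ for $1\leq l\leq k$, and $w(g_0,\dots,g_k)$ is conjugate to $f$.
\end{prop}

To prove it, we first solve the equation outside a small neighborhood of a discrete set. The remaining errors can be moved along orbits by conjugation. Their products along orbits play the role of the Mather invariant of a piecewise linear map (see \cite{BS,Mat}). Changing $g_0$ removes an error, at the cost of creating new ones at the other occurrences of $x_0$ in $w$. We arrange that this process ends near certain fixed points, where an error can be removed at no cost.

We do not know whether the variables in Theorem \ref{main} can be replaced by other words.

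\begin{question}
Consider finitely many nontrivial words, none a proper power, and none conjugate to another or to the inverse of another. Can their values on a single tuple in $G_\rho$ be placed in arbitrarily prescribed nontrivial conjugacy classes?
\end{question}

\section{Preliminaries}

Groups act on the right, and $[g,h]=g^{-1}h^{-1}gh$. For $h\in\mathrm{Homeo}^+(\R)$ we write $\Fix(h)$ for the set of fixed points and $\Supp(h)$ for its complement. A \emph{bump} of $h$ is a component of $\Supp(h)$, and its \emph{sign} is the direction in which $h$ moves its points. A set is \emph{$L$-separated} if any two of its points are at distance at least $L$.

An increasing homeomorphism between intervals is \emph{dyadic} if it is piecewise of the form $t\mapsto2^it+c$, with $i\in\Z$ and $c\in\Z[\frac12]$, and its breakpoints form a locally finite subset of $\Z[\frac12]$. There is a dyadic homeomorphism between any two nondegenerate compact intervals with dyadic endpoints. The dyadic homeomorphisms of such an interval that are the identity near both endpoints form a copy of $F'$, the derived subgroup of Thompson's group $F$ \cite{CFP}.

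A \emph{labelling} is a map $\rho$ on $\hZ$ with values in $\{a^{\pm1}\}$ at the integers and in $\{b^{\pm1}\}$ elsewhere. We read it as a bi-infinite word. It is \emph{quasi-periodic} if each finite subword occurs in every sufficiently long subword, and the formal inverse of each finite subword is again a subword. We fix such a $\rho$ for the rest of the paper.

Let $D$ be the group of isometries $t\mapsto\pm t+i$ with $i\in\Z$. We put $\sgn(\gamma)=1$ for translations and $\sgn(\gamma)=-1$ for reflections.

\begin{defn}
An element $\gamma\in D$ is an \emph{$R$-match at $t\in\R$} if
$$\rho(c\cdot\gamma)=\rho(c)^{\sgn(\gamma)}\qquad\text{for all }c\in\hZ\cap[t-R,t+R].$$
A homeomorphism $h\in\mathrm{Homeo}^+(\R)$ is \emph{local} if there is an $R$ such that $t\cdot\gamma h=t\cdot h\gamma$ whenever $\gamma$ is an $R$-match at $t$. We write $H_\rho$ for the set of local homeomorphisms.

A set $S\subseteq\R$ is \emph{local} if there is an $R$ such that $t\cdot\gamma\in S$ whenever $t\in S$ and $\gamma$ is an $R$-match at $t$. A \emph{marking} is a local set with finitely many points in each bounded interval.
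\end{defn}

The centre $c$ of a reflection in $D$ lies in $\hZ$, and $\rho(c)\neq\rho(c)^{-1}$. Hence
\begin{equation}\label{centre}
\text{a reflection is not an $R$-match at any point within $R$ of its centre.}
\end{equation}

The following is the characterisation of $G_\rho$ proved in \cite{HLNR}. Conditions 3.a and 3.b in the definition of the group $K_\rho$ there express locality for translations and for reflections respectively. The reader may take it as the definition of $G_\rho$.

\begin{thm}[\cite{HLNR}]\label{char}
The group $G_\rho$ consists exactly of the local dyadic homeomorphisms of $\R$.
\end{thm}

\begin{lem}\label{basic}
\begin{enumerate}
\item $H_\rho$ is a group, and its elements are uniformly continuous and have bounded displacement. The local sets form an $H_\rho$-invariant Boolean algebra, which contains $\Fix(h)$ for all $h\in H_\rho$. Each marking is $\epsilon$-separated for some $\epsilon>0$.
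\item A nonempty local set meets every sufficiently long interval. Each $h\in H_\rho$ has a fixed point. If $h\neq1$, then every sufficiently long interval contains bumps of $h$ of both signs.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many words of each length. So for each $R$ there is a compact interval into which every $t$ is carried by some $R$-match at $t$. This gives uniform continuity, bounded displacement and separation. The other claims in (1) follow from the definitions, on increasing $R$ by the displacement bounds.

By quasi-periodicity, given $t$ and $R$, every sufficiently long interval contains points $t\cdot\gamma$ and $t\cdot\gamma'$, where $\gamma,\gamma'$ are $R$-matches at $t$ of opposite signs. This gives the first claim in (2). It also shows that a local $h\neq1$ moves points in both directions, and hence has a fixed point. So its bumps are bounded, and we obtain the last claim by copying one bump with $\gamma$ and $\gamma'$.
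\end{proof}

\begin{remark}[Local choices]\label{choices}
Let $S$ be a marking and let $R>0$. Say that $s,s'\in S$ have the same \emph{type} if some $R$-match at $s$ sends $s$ to $s'$. There are finitely many types, and the points of each type form a marking. The match from $s$ to $s'$ is unique, by \eqref{centre}.

Suppose that an object has to be chosen within a bounded distance of each $s\in S$. Suppose also that the requirements on it refer to finitely many local sets and homeomorphisms, and are preserved when everything is transported by an element of $D$. For $R$ large, we can make the choice at one point of each type, and copy it to the other points by the unique matches. The result is preserved by all matches of sufficiently large radius, so the sets and homeomorphisms defined in this way are local. We say that the choice is made \emph{locally}. Any constants involved take finitely many values, and later local choices may refer to earlier ones. Choices indexed by the components of the complement of a nonempty marking are made in the same way, using their midpoints.

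This is a concrete form of the compactness used by Matte Bon and Triestino \cite{MBT}, who let such groups act on the suspension of a subshift.
\end{remark}

\begin{lem}\label{sparse}
For each $L$ there is a nonempty $L$-separated marking contained in $\Z$.
\end{lem}

\begin{proof}
The labelling has no period $q\geq1$. Otherwise, a reflection that is a $q$-match at $0$ would be a match at every point, contrary to \eqref{centre}. By quasi-periodicity there is then an $R\geq L$ such that no translation by $q$, with $0<|q|<L$, is an $R$-match at any point. Consider the marking
$$\{0\cdot\gamma\mid\gamma\text{ is an $R$-match at }0\}.$$
Any two of its points are related by an $R$-match. If they are distinct and at distance less than $L$, this match can be neither a translation nor, by \eqref{centre}, a reflection.
\end{proof}

\begin{lem}\label{dense}
Let $h\in H_\rho$ be dyadic near each point of a marking $Z$. Then there are $r>0$ and a sequence in $G_\rho$ that converges uniformly to $h$ and whose terms agree with $h$ on the $r$-neighborhood of $Z$.
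\end{lem}

\begin{proof}
Since there are finitely many types, $h$ is dyadic on the $2r$-neighborhood of $Z$ for some $r>0$. Let $2^{-\nu}<r$. For each $t$ in the marking $2^{-\nu}\Z$, choose locally a dyadic number $t'$ within $2^{-\nu}$ of $t\cdot h$. We take $t'$ so close to $t\cdot h$ that $t\mapsto t'$ is increasing, and we take $t'=t\cdot h$ if this number is dyadic. For consecutive points $s<t$ of $2^{-\nu}\Z$, choose locally a dyadic homeomorphism $[s,t]\to[s',t']$, using $h$ itself when $h$ is dyadic on $[s,t]$. By Theorem \ref{char} this defines an element of $G_\rho$. Now let $\nu\to\infty$.
\end{proof}

We shall also use the following known results. The first is recorded in \cite{HLNR}; see also \cite{GG}.

\begin{thm}\label{clF}
The group $F'$ has commutator width at most two.
\end{thm}

\begin{thm}\label{onerel}
Let $w$ be a nontrivial cyclically reduced word, and let $\Gamma=\langle x_0,\dots,x_k\mid w\rangle$.
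\begin{enumerate}
\item (Weinbaum \cite{W}) No nonempty proper subword of $w$ is trivial in $\Gamma$.
\item (Brodskii \cite{Br}, Howie \cite{Ho}, Burns and Hale \cite{BH}) If $w$ is not a proper power, then $\Gamma$ is locally indicable, and hence left orderable.
\end{enumerate}
\end{thm}

Finally, we need three standard facts about a semialgebraic map $\pi:\Sigma\to\R^d$ (see \cite{BCR}). Its image has dimension at most $\dim\Sigma$. The set of points with infinite fibre is semialgebraic, of dimension at most $\dim\Sigma-1$. If all fibres have dimension at most $q$, then $\dim\Sigma\leq d+q$.

\section{Approximate solutions in $G_\rho$}\label{approx}

In this section and the next, $w$ is a word as in Proposition \ref{technical}, and $\Gamma$ is the one-relator group that it defines. Our aim here is to produce approximate solutions, and to establish three rules for moving and removing their errors.

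Let $x_0^{e_1},\dots,x_0^{e_n}$, with $e_j=\pm1$, be the occurrences of $x_0^{\pm1}$ in $w$, from left to right. Let $w_j$ be the initial segment of $w$ that ends just before the $j$-th occurrence if $e_j=1$, and just after it if $e_j=-1$. Since $w$ is cyclically reduced, these segments are distinct, and the empty word and $w$ are not both among them. By Theorem \ref{onerel}(1),
\begin{equation}\label{distinct}
w_1,\dots,w_n\text{ are pairwise distinct in }\Gamma.
\end{equation}
For a tuple $g=(g_0,\dots,g_k)$ and an element $\phi$ of any group, we have the identity familiar from Fox calculus:
\begin{equation}\label{fox}
w(\phi g_0,g_1,\dots,g_k)=\phi_1\cdots\phi_n\,w(g),\qquad\phi_i=w_i(g)\,\phi^{e_i}\,w_i(g)^{-1}.
\end{equation}
We put $m_j=n+j$ for $1\leq j\leq n$. Note that $m_i$ does not divide $m_j$ when $i\neq j$.

An action of the free group on a set has a \emph{graph}, with an edge labelled $x_l$ from each point $t$ to $t\cdot x_l$. The \emph{$w$-path at $t$} is the path that starts at $t$ and reads $w$. The edge that corresponds to the $j$-th occurrence of $x_0^{\pm1}$ has initial vertex $t\cdot w_j$. A tuple $h$ of homeomorphisms defines an action on $\R$, and we write $t\cdot v$ for $t\cdot v(h)$.

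\begin{defn}\label{special}
Let $h=(h_0,\dots,h_k)\in H_\rho^{k+1}$ and $u=w(h)$. We call $h$ \emph{special} if there are a nonempty marking $P$, an index $*\in\{1,\dots,n\}$ and a total order $\prec$ on $\{1,\dots,n\}$ such that the sets
$$T_j=P\cdot w_j^{-1},\qquad T=T_1\cup\dots\cup T_n$$
have the following properties.
\begin{enumerate}
\item[(S1)] The $T_j$ are pairwise disjoint subsets of $\Fix(u)$.
\item[(S2)] If $t\in\Fix(u)\setminus T$ and $i\neq j$, then $t\cdot w_jw_i^{-1}\notin\Fix(u)$.
\item[(S3)] If $t\in T_j$, $i\neq*$ and $t\cdot w_*w_i^{-1}\in\Fix(u)$, then $t\cdot w_*w_i^{-1}\in T_{j'}$ for some $j'\succ j$.
\item[(S4)] If $t\in T_j$, then the $w$-path at $t$ has dyadic vertices. For each edge $z\to z\cdot x_l$ of this path, $h_l$ is affine near $z$, with slope a power of $2$. The slope of $u$ at $t$ is $2^{m_j}$.
\end{enumerate}
\end{defn}

The next proposition will be proved in Section \ref{construction}.

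\begin{prop}\label{existence}
For each $L>0$ there is a special tuple $h$ such that each of the sets $\Fix(w(h)),\Fix(h_0),\dots,\Fix(h_k)$ is $L$-separated.
\end{prop}

A special tuple need not lie in $G_\rho$, so we approximate it. Let $\mathcal G$ be the set of sequences in $G_\rho$ that converge uniformly to an element of $H_\rho$, where two sequences are identified if they eventually agree. By uniform continuity, $\mathcal G$ is a group, and the limit is a homomorphism $\mathcal G\to H_\rho$. We regard elements of $G_\rho$ as constant sequences. An element of $\mathcal G$ is said to \emph{lie in the class of} $f\in G_\rho$ if all but finitely many of its terms are conjugate to $f$ in $G_\rho$.

For a marking $S$, let $N(S)$ be the group of sequences $(d_\nu)$ in $G_\rho$ with the following property: for each $\epsilon>0$, the set $\Supp(d_\nu)$ eventually lies in the $\epsilon$-neighborhood of $S$. Such sequences converge uniformly to the identity, so $N(S)\leq\mathcal G$. The group $N(\emptyset)$ is trivial.

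\begin{lem}\label{NS}
Let $S,S'$ be markings.
\begin{enumerate}
\item If $\bg\in\mathcal G$ has limit $g$, then $\bg^{-1}N(S)\bg=N(S\cdot g)$. In particular $N(S')$ normalises $N(S)$.
\item $N(S\cup S')=N(S)N(S')$. If $S$ and $S'$ are disjoint, the two factors commute elementwise.
\item Each element of $N(S)$ is a product of two commutators in $N(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from uniform convergence and uniform continuity. An element of $G_\rho$ that is supported close enough to $S\cup S'$ is the product of its restrictions to disjoint neighborhoods of $S$ and of $S'\setminus S$. These restrictions, extended by the identity, are local and dyadic. This gives (2).

For (3), consider a term supported within $\epsilon$ of $S$, where $\epsilon$ is small. For each $s\in S$, choose locally an interval with dyadic endpoints that lies within $2\epsilon$ of $s$ and contains $[s-\epsilon,s+\epsilon]$ in its interior. The restriction of the term to this interval lies in a copy of $F'$. Using Theorem \ref{clF}, choose locally an expression of it as a product of two commutators there. The four entries define elements of $G_\rho$ supported within $2\epsilon$ of $S$.
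\end{proof}

\begin{lem}\label{conjugate}
For each $f\in G_\rho\setminus\{1\}$ there is an $L(f)>0$ with the following property. If $\bg\in\mathcal G$ has limit $g$ and $\Fix(g)$ is $L(f)$-separated, then $d\bg$ lies in the class of $f$ for some $d\in N(\Fix(g))$.
\end{lem}

\begin{proof}
Take $L(f)$ such that every open interval of this length contains bumps of $f$ of both signs. Write $\bg=(g_\nu)$ and fix a small $\epsilon>0$. We show that, for all large $\nu$, some conjugate of $f$ agrees with $g_\nu$ outside the $\epsilon$-neighborhood of $\Fix(g)$. The lemma follows on letting $\epsilon$ tend to $0$ slowly with $\nu$.

The set $\Fix(g)$ is a nonempty marking. For each bump $B$ of $g$, choose locally a bump $A_B\subseteq B$ of $f$ of the same sign. Also choose locally a compact interval $I_B\subset B$ whose endpoints are dyadic and within $\epsilon$ of those of $B$. There are finitely many types. So for large $\nu$ and for all $B$, the map $g_\nu$ moves every point of $I_B$ in the same direction as $g$ does, and the convex hull $J_B$ of $I_B\cup I_B\cdot g_\nu$ lies in $B$.

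We claim that there is a dyadic homeomorphism $\psi$ from $J_B$ onto a subinterval of $A_B$ such that
$$t\cdot g_\nu\psi=t\cdot\psi f\qquad\text{for }t\in I_B.$$
By symmetry, assume that points of $B$ move to the right. Let $s=\min I_B$, pick a dyadic point $y\in A_B$, and start with any dyadic homeomorphism $[s,s\cdot g_\nu]\to[y,y\cdot f]$. The displayed equation extends it to $J_B$ in finitely many steps, which proves the claim.

Choose these maps locally. The intervals $J_B$ are pairwise disjoint, and so are their images, which occur in the same order. Fill the gaps between consecutive intervals with locally chosen dyadic homeomorphisms. We obtain $\psi\in G_\rho$ such that $\psi f\psi^{-1}$ agrees with $g_\nu$ on every $I_B$.
\end{proof}

For the rest of this section we fix $f,f_1,\dots,f_k\in G_\rho\setminus\{1\}$. We also fix a special tuple $h$ given by Proposition \ref{existence} for
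$$L=\max\{L(f),L(f_1),\dots,L(f_k)\},$$
and we keep the notation of Definition \ref{special}. Let $Z_l$ be the marking formed by the initial vertices of the edges labelled $x_l$ on the $w$-paths at points of $T$.

\begin{defn}\label{attainable}
A tuple $\bg=(\bg_0,\dots,\bg_k)\in\mathcal G^{k+1}$ is \emph{admissible} if:
\begin{enumerate}
\item Its limit is $h$, and $\bg_l$ lies in the class of $f_l$ for $1\leq l\leq k$.
\item There is an $r>0$ such that, for each $l$ and each $r'\in(0,r)$, the terms of $\bg_l$ eventually agree with $h_l$ on $\{t\mid r'\leq\dist(t,Z_l)\leq r\}$.
\end{enumerate}
A marking $S$ is \emph{attainable} if there are an admissible tuple $\bg$ and an element $\bff\in\mathcal G$ in the class of $f$ such that
$$\bff\in N(S)\,w(\bg).$$
\end{defn}

Proposition \ref{technical} will follow once we know that the empty set is attainable.

Condition (2) is preserved when $\bg_l$ is multiplied on the left by an element of any $N(S)$. Indeed, we may take $r$ so small that $S\cup Z_l$ is $2r$-separated, and then the set in (2) stays at distance at least $r'$ from $S$. In particular, multiplying $\bg_0$ in this way preserves admissibility.

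\begin{lem}\label{start}
The marking $\Fix(u)$ is attainable.
\end{lem}

\begin{proof}
By (S4) and Lemma \ref{dense}, there is a tuple $\bg$ with limit $h$ that satisfies condition (2). By Lemma \ref{conjugate}, it becomes admissible after each $\bg_l$ with $l\geq1$ is multiplied on the left by a suitable element of $N(\Fix(h_l))$. Now apply Lemma \ref{conjugate} to $w(\bg)$ and $f$.
\end{proof}

In the next two proofs, $\bg$ and $\bff$ witness the attainability of the given marking, and we write $\bu=w(\bg)$ and $\bw_i=w_i(\bg)$.

\begin{lem}\label{moves}
Let $S_0,S_1$ be markings such that $S_0\cup S_1$ is attainable. Then the following are attainable:
\begin{enumerate}
\item $S_0\cup S_1\cdot u^q$, for each $q\in\Z$.
\item $S_0\cup\bigcup_{i\neq j}S_1\cdot w_jw_i^{-1}$, for each $j\in\{1,\dots,n\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{NS} we can write
$$\bff=d_0d_1\bu=d_1d_0'\bu,\qquad d_0,d_0'\in N(S_0),\quad d_1\in N(S_1).$$
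Thus $\bff$ is conjugate in $\mathcal G$ to both $(\bu^{-1}d_1\bu)d_0\bu$ and $d_0'(\bu d_1\bu^{-1})\bu$. This proves (1) for $q=\pm1$, and hence for all $q$.

Let $S'$ be the marking in (2). Define $\phi\in N(S_1\cdot w_j)$ by $\phi^{e_j}=\bw_j^{-1}d_1\bw_j$, and let $\bg'=(\phi\bg_0,\bg_1,\dots,\bg_k)$. In \eqref{fox} we have $\phi_j=d_1$, and $\phi_i\in N(S')$ for $i\neq j$. Since $d_1$ normalises $N(S')$, it follows that
$$\bff\,w(\bg')^{-1}=d_0d_1\phi_n^{-1}\cdots\phi_1^{-1}\in N(S').\qedhere$$
\end{proof}

The third rule is the only one that removes errors without creating new ones in general. It uses the fact that the conjugates $w_i^{-1}ww_i$ all fix $P$, with different slopes.

\begin{lem}\label{remove}
Let $S_0,S_1$ be markings such that $S_0\cup S_1$ is attainable, and let $j\in\{1,\dots,n\}$. Suppose that each point of $S_1$ lies in a bump of $u$ that has an endpoint in $T_j$. Then $S_0$ is attainable.
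\end{lem}

\begin{proof}
The points of $T_j$ are repelling for $u$, by (S4). So for $s\in S_1$, the points $s\cdot u^{-q}$ converge to a point $t(s)\in T_j$ as $q\to+\infty$. The convergence is uniform in $s$, since there are finitely many types. By numbering locally the finitely many $s$ attached to each point of $T_j$, we split $S_1$ into finitely many markings on which $s\mapsto t(s)$ is injective. We can remove these one at a time, so we assume that this map is injective.

\medskip
{\bf Step 1: moving the error close to $P$.}
Put $\bu_i=\bw_i^{-1}\bu\bw_i$. The path that starts at $p\in P$ and reads $w_i^{-1}ww_i$ runs inside the $w$-path at $p\cdot w_i^{-1}\in T_i$. By (S4) and admissibility, there is therefore an $r_0>0$ with the following property. For each $i$ and each $r'\in(0,r_0)$, the terms of $\bu_i$ are eventually given by
\begin{equation}\label{linear}
t\mapsto p+2^{m_i}(t-p)\qquad\text{for }p\in P,\quad r'\leq|t-p|\leq r_0.
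\end{equation}
Let $U$ be the $r_0$-neighborhood of $P$. We decrease $r_0$ so that $P$ is $10r_0$-separated and, using (S1), so that the sets $U\cdot w_i^{-1}$ are pairwise disjoint. Choose locally an element $\lambda\in G_\rho$ such that $t\cdot\lambda=p+2(t-p)$ whenever $p\in P$ and $|t-p|\leq r_0$.

The proof of Lemma \ref{moves}(1) does not change $\bg$. So we may replace $S_1$ by $S_1\cdot u^{-q}$, for a large $q$, and assume that
$$Y=S_1\cdot w_j\subset U\setminus P.$$
Each component of $U$ contains at most one point of $Y$. Hence the markings $Y\cdot\lambda^{-q}$, for $q\geq0$, are pairwise disjoint. For $\alpha\in N(Y)$ and $q\geq0$, put
$$\alpha[q]=\lambda^q\alpha\lambda^{-q}\in N(Y\cdot\lambda^{-q}).$$
We call $\alpha$ the \emph{entry} and $q$ the \emph{position} of this element. Elements in different positions commute, and \eqref{linear} gives
\begin{equation}\label{shift}
\bu_i\,\alpha[q]\,\bu_i^{-1}=\alpha[q+m_i].
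\end{equation}

Let $K$ be the group generated by all the $\alpha[q]$. For $\psi,\psi'\in K$, write $\psi\sim_i\psi'$ if $\psi\bu_i$ and $\psi'\bu_i$ are conjugate by an element of $K$. Conjugating by $\alpha[q]$ and using \eqref{shift}, we obtain
$$\alpha[q]\,\psi\ \sim_i\ \psi\,\alpha[q+m_i].$$
Thus, up to $\sim_i$, all the entries whose positions lie in one residue class modulo $m_i$ can be collected in a single position of that class. They are multiplied in order of decreasing position. Their product can then be moved to any position of the class.

\medskip
{\bf Step 2: cancelling the error.}
Write $\bff=d_0d_1\bu$ with $d_0\in N(S_0)$ and $d_1\in N(S_1)$. By Lemma \ref{NS},
$$\bw_j^{-1}d_1\bw_j=[\beta_2,\alpha_2][\beta_1,\alpha_1]\qquad\text{for some }\alpha_1,\alpha_2,\beta_1,\beta_2\in N(Y).$$
Let $M=2m_1\cdots m_n$, and define $\phi\in K$ by
\begin{align*}
\phi^{e_j}={}&\alpha_1[0]\ \beta_1[m_j]\ \alpha_1^{-1}[M]\ \beta_1^{-1}[M+m_j]\\
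&\cdot\alpha_2[2M]\ \beta_2[2M+m_j]\ \alpha_2^{-1}[3M]\ \beta_2^{-1}[3M+m_j].
\end{align*}
All eight positions are divisible by $m_j$, so
$$\phi^{e_j}\sim_j\bw_j^{-1}d_1\bw_j.$$
Now let $i\neq j$. Since $m_i$ does not divide $m_j$, the $\alpha$'s and the $\beta$'s occupy two different residue classes modulo $m_i$. In each class the entries cancel. The same is true if all entries are inverted, so
$$\phi^{e_i}\sim_i1\qquad\text{for }i\neq j.$$

The groups $K_i=\bw_iK\bw_i^{-1}$ commute with one another, because the sets $U\cdot w_i^{-1}$ are disjoint. Also $\bu K_i\bu^{-1}\subseteq K_i$, by \eqref{shift}. Let $\phi_i\in K_i$ be as in \eqref{fox}. The last two displayed relations give elements $\psi_i\in K_i$ such that
$$\psi_i^{-1}\phi_i(\bu\psi_i\bu^{-1})=\begin{cases}d_1&\text{if }i=j,\\1&\text{if }i\neq j.\end{cases}$$
Put $\psi=\psi_1\cdots\psi_n$ and $\bg'=(\phi\bg_0,\bg_1,\dots,\bg_k)$. Multiplying these equations and using \eqref{fox}, we get $\psi^{-1}w(\bg')\psi=d_1\bu$. Therefore
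$$\psi\bff\psi^{-1}=(\psi d_0\psi^{-1})\,w(\bg')\in N(S_0)\,w(\bg').$$
Since $\bg'$ is admissible, $S_0$ is attainable.
\end{proof}

\section{Special tuples of homeomorphisms}\label{construction}

This section is devoted to Proposition \ref{existence}. We first build a finite graph that describes the action near a point of $P$. We then extend it to an action on $\R$ in general position, and finally we adapt this action to $\rho$.

The first lemma uses a left order on $\Gamma$ to single out one edge of each relator cycle. This device is borrowed from the theory of one-relator groups; see Duncan and Howie \cite{DH} and Helfer and Wise \cite{HW}.

\begin{lem}\label{graph}
There is a finite directed graph $\Delta$ with totally ordered vertices, whose edges carry labels in $\{x_0,\dots,x_k\}$ and integer weights, such that:
\begin{enumerate}
\item For each $l$, the edges labelled $x_l$ define an order preserving partial bijection without fixed points.
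\item There are exactly $n$ vertices $t_1,\dots,t_n$ at which $w$ labels a closed path. There is a vertex $p$ such that $t_j\cdot w_j=p$ for all $j$.
\item The $w$-path at $t_j$ has total weight $m_j$, where edges that are crossed backwards count negatively.
\item There are an index $*$ and a total order $\prec$ on $\{1,\dots,n\}$ such that $t_j\cdot w_*=t_{j'}\cdot w_i$ with $i\neq*$ implies $j\prec j'$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{onerel}(2), there is a left invariant order $<$ on $\Gamma$. Let $w_*$ be the largest of the elements $w_1,\dots,w_n$, which are distinct by \eqref{distinct}. For $y,y'\in\Gamma$, put $y\prec y'$ if $yw_*<y'w_*$. Since $y'w_i<y'w_*$ for $i\neq*$, we have
\begin{equation}\label{triangular}
yw_*=y'w_i\ \text{ and }\ i\neq*\quad\Longrightarrow\quad y\prec y'.
\end{equation}
For a function $\mu:\Gamma\to\Z$, define
$$\partial\mu(y)=\sum_{i=1}^ne_i\,\mu(yw_i).$$
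The values of $\partial\mu$ on a finite set can be prescribed arbitrarily. To see this, go through the elements $y$ of the set in $\prec$-increasing order, and adjust $\mu(yw_*)$ to obtain the desired value at $y$. By \eqref{triangular}, this does not affect the earlier values.

Let $A\subset\Gamma$ be the set of vertices of the $w$-paths at $w_1^{-1},\dots,w_n^{-1}$ in the Cayley graph of $\Gamma$. Choose $\mu$ so that $\partial\mu$ equals $0$ at each $w_j^{-1}$ and $1$ on the rest of $A$. Let the free group act on $\Gamma\times\Z$ by
$$(y,q)\cdot x_0=(yx_0,q+\mu(y)),\qquad(y,q)\cdot x_l=(yx_l,q)\quad\text{for }l\geq1.$$
Then $(y,q)\cdot w=(y,q+\partial\mu(y))$. The action preserves the lexicographic order built from any \emph{right} invariant order on $\Gamma$.

Let $p=(1,0)$ and $t_j=p\cdot w_j^{-1}$. The point $t_j$ lies over $w_j^{-1}$, so the $t_j$ are distinct and are fixed by $w$. Let $\Delta$ be the union of the $w$-paths at $t_1,\dots,t_n$. Since $w$ has length at least $2$, its letters are nontrivial in $\Gamma$ by Theorem \ref{onerel}(1). This proves (1).

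Suppose that $w$ labels a closed path of $\Delta$ at a vertex $t$. Then $t$ lies over a zero of $\partial\mu$ in $A$, hence over some $w_j^{-1}$. So $t\cdot w_j$ lies over $1$, and it is the initial vertex of an $x_0$-edge of $\Delta$. These initial vertices are the points $t_{j'}\cdot w_i$. By \eqref{distinct}, such a point lies over $1$ only if $i=j'$, in which case it equals $p$. Thus $t=t_j$, which proves (2).

For (3), choose $\mu'$ with $\partial\mu'(w_j^{-1})=m_j$ for all $j$. Give weight $\mu'(y)$ to the $x_0$-edges that start over $y$, and weight $0$ to all other edges. Part (4) follows from \eqref{triangular}, if we declare that $j\prec j'$ when $w_j^{-1}\prec w_{j'}^{-1}$.
\end{proof}

Let $\ell$ be the length of $w$, and let $\eta=1/(100\ell)$. We identify the vertices of $\Delta$, in their order, with dyadic points of $(-\eta,\eta)$. By Lemma \ref{graph}(1), there are increasing piecewise linear homeomorphisms $\tau_0,\dots,\tau_k$, supported in $(-\eta,\eta)$ and with finitely many pieces, such that
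$$t\cdot\tau_l=z'+2^q(t-z)\quad\text{for $t$ near }z$$
whenever $z\to z'$ is an edge of $\Delta$ with label $x_l$ and weight $q$. Put
$$\omega(t)=\max\{0,\tfrac19-t^2\},\qquad Q_l(t)=\prod_z(t-z)^2,$$
where $z$ runs over the initial vertices of the $x_l$-edges of $\Delta$.

Let $A_l,B_l$, for $0\leq l\leq k$, be real polynomials of degree less than $2\ell$. We regard the list of all their coefficients as a parameter in $\R^d$. For $c\in\hZ$, define
$$\xi_{l,c}(t)=\begin{cases}t\cdot\tau_l-t+\omega(t)Q_l(t)A_l(t)&\text{if }c\notin\Z,\\ \omega(t)B_l(t)&\text{if }c\in\Z.\end{cases}$$
For an arbitrary function $\sigma:\hZ\to\{\pm1\}$, define
\begin{equation}\label{model}
t\cdot h_l^\sigma=t+\sum_{c\in\frac12\Z}\sigma(c)\,\xi_{l,c}\big(\sigma(c)(t-c)\big).
\end{equation}
We restrict the parameter to a small open ball $\Omega$ about $0$. Then, for every $\sigma$, the map $h_l^\sigma$ is an increasing homeomorphism whose slopes are uniformly bounded away from $0$, and it moves points by less than $3\eta$.

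For each $c\in\hZ\setminus\Z$, the graph of the action of $h^\sigma$ contains the copy $\Delta_c=c+\sigma(c)\Delta$ of $\Delta$. We call the vertices and edges of these copies \emph{frozen}.

\begin{lem}\label{generic}
There is a parameter in $\Omega$ such that the following holds for every $\sigma$. Let $\Theta$ be a connected subgraph of the graph of $h^\sigma$, with at most $2\ell$ edges and with all degrees at least $2$. Then $\Theta$ is either a subgraph of some $\Delta_c$, or a circle without frozen vertices. Moreover, only finitely many such $\Theta$ have a vertex in any given bounded interval.
\end{lem}

\begin{proof}
Any two vertices of $\Theta$ are within $6\ell\eta<\frac1{12}$ of each other. So they all lie in $I=(c-\frac13,c+\frac13)$ for some $c\in\hZ$. After an integer translation, we may assume that $c\in\{0,\frac12\}$. On $I$, the maps \eqref{model} depend on $\sigma$ only through its values at $c$ and $c\pm\frac12$.

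Fix $c$ and these three values. Fix also the isomorphism type of $\Theta$ as a labelled graph, and the positions of its frozen vertices. There are finitely many ways to do all this. Let $V$ and $E$ be the numbers of vertices and edges of $\Theta$ that are not frozen. Let $\Sigma\subseteq\Omega\times I^V$ be the set of pairs consisting of a parameter and of positions of these $V$ vertices which realise $\Theta$ as a subgraph. The set $\Sigma$ is semialgebraic.

Fix the positions of the vertices. Each of the $E$ edges then imposes an affine equation on the parameter. Edges with the same label $x_l$ start at distinct points. At these points, the factor that multiplies $A_l$ (if $c=\frac12$) or $B_l$ (if $c=0$) in the $c$-th term of \eqref{model} is nonzero, because the edges are not frozen. No other term involves this polynomial on $I$. By Lagrange interpolation, the linear parts of the $E$ equations are independent. Hence
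$$\dim\Sigma\leq V+d-E.$$
If $E>V$, the projection of $\Sigma$ to $\Omega$ has dimension less than $d$. If $E=V$, the set of parameters with infinite fibre has dimension less than $d$. We choose a parameter outside these finitely many sets. Then every $\Theta$ satisfies $E\leq V$, and only finitely many with $E=V$ meet a given bounded interval.

Let $E'$ be the number of ends of nonfrozen edges of $\Theta$ that lie at frozen vertices. Every edge at a nonfrozen vertex is nonfrozen, so counting ends gives
$$2V\geq2E=E'+\sum_{z\text{ nonfrozen}}\deg(z)\geq E'+2V.$$
Thus $E=V$ and $E'=0$, and all nonfrozen vertices have degree $2$. Since $\Theta$ is connected, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
Fix a parameter as in Lemma \ref{generic}. For each $\sigma$, let $P^\sigma$ be the set of copies of $p$ in the graphs $\Delta_c$. Then $P^\sigma\cdot w_j^{-1}$ is the set of copies of $t_j$.

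\medskip
{\bf Step 1: properties (S1)--(S3).}
Lemma \ref{generic} applies to a loop consisting of a single edge. Since $w$ is cyclically reduced, it also applies to a closed $w$-path, and to the union of two closed $w$-paths with a common vertex. So the fixed sets of $w(h^\sigma)$ and of the $h_l^\sigma$ are locally finite. On each interval $[i,i+1]$ they depend on a bounded number of values of $\sigma$. Hence there is a $\kappa>0$, independent of $\sigma$, such that each of them is $\kappa$-separated.

Moreover, there is no loop at a frozen vertex, by Lemma \ref{graph}(1). A closed $w$-path through a frozen vertex lies in some $\Delta_c$, and so it starts at a copy of some $t_j$. Properties (S1) and (S3) now follow from parts (2) and (4) of Lemma \ref{graph}.

To prove (S2), let $t$ be fixed by $w$, and suppose that it is not a copy of any $t_j$. Then the $w$-path at $t$ has no frozen vertex. Suppose that $t'=t\cdot w_jw_i^{-1}$ is also fixed, where $i\neq j$. The $w$-paths at $t$ and $t'$ share the vertex $t\cdot w_j$, so their union is a circle. The words $w_j^{-1}ww_j$ and $w_i^{-1}ww_i$ both label closed paths at this vertex of the circle. They therefore commute in the free group. Since $w$ is not a proper power, $\langle w\rangle$ is the centraliser of $w$ and is malnormal. It follows that $w_jw_i^{-1}\in\langle w\rangle$, which contradicts \eqref{distinct}.

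\medskip
{\bf Step 2: property (S4).}
For a small $\delta>0$, let $\chi_l$ be the function that equals $0$ within $\delta$ of the zeros of $Q_l$, equals $1$ at distance at least $2\delta$ from them, and is affine in between. Replace $\omega Q_lA_l$ by $\chi_l\omega Q_lA_l$ in the definition of $\xi_{l,c}$. Since the zeros of $Q_l$ are double, the change has Lipschitz constant $O(\delta)$. So the new maps are still homeomorphisms. They retain the frozen edges, and near each such edge they are affine, with the slope prescribed by its weight. By Lemma \ref{graph}(3), property (S4) holds.

We claim that, for $\delta$ small and for every $\sigma$, the loops and the closed $w$-paths are the same as before. The conclusions of Step 1 then remain valid. The old ones persist, since each is either frozen or at a distance from the frozen vertices that is bounded below.

Suppose that new ones appear for a sequence $\delta\to0$. Each of them uses a modified edge, so it passes within $2\delta$ of a frozen vertex. Translating and passing to a subsequence, we may assume that this vertex and the nearby values of $\sigma$ are constant, and that the paths converge. The limit is a closed path for the old maps through a frozen vertex. So it is the $w$-path at a copy $t$ of some $t_j$. Near $t$, the new maps satisfy
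$$s\cdot w-t=2^{m_j}(s-t)+O(|s-t|^2),$$
uniformly in $\delta$. Hence $t$ is the only fixed point of $w$ in a neighborhood that does not depend on $\delta$. So the paths eventually start at $t$, and they are not new. This proves the claim.

We fix such a $\delta$, and keep the notation $h^\sigma$ for the new maps.

\medskip
{\bf Step 3: adapting the action to $\rho$.}
By Lemma \ref{sparse}, there is a nonempty $(L/\kappa)$-separated marking $X\subseteq\Z$. Its gaps are bounded, by Lemma \ref{basic}. Let $\theta$ be an increasing homeomorphism of $\R$ that maps $\Z$ onto $X$ and is affine between consecutive integers. It maps $\hZ$ into $\hZ$. Let $\sigma(c)$ be the exponent of the letter $\rho(c\cdot\theta)$, and put
$$h_l=\theta^{-1}h_l^\sigma\theta,\qquad P=P^\sigma\cdot\theta.$$

We check that these are local. Let $R$ be large, and let $\gamma$ be an $R$-match at $t$. Then $\gamma$ sends the five points of $X$ on either side of $t$ to consecutive points of $X$, and it matches the labels on the interval that they span. On the preimage of this interval under $\theta$, the map $\theta\gamma\theta^{-1}$ agrees with some $\gamma'\in D$, and
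$$\sigma(c\cdot\gamma')=\sgn(\gamma')\,\sigma(c).$$
By \eqref{model}, $h_l^\sigma$ commutes with $\gamma'$ at $t\cdot\theta^{-1}$, and so $t\cdot\gamma h_l=t\cdot h_l\gamma$. Likewise, $t\in P$ implies $t\cdot\gamma\in P$. Thus $h_l\in H_\rho$, and $P$ is a marking.

Properties (S1)--(S3) are invariant under conjugation. Each $\Delta_c$ lies in an open interval on which $\theta$ is affine with integer coefficients, so (S4) is also preserved. Finally, the slopes of $\theta$ are at least $L/\kappa$, so the fixed sets of $w(h)$ and of the $h_l$ are $L$-separated.
\end{proof}

\section{The epilogue}

We now combine the rules of Section \ref{approx}, and deduce the results announced in the introduction.

\begin{proof}[Proof of Proposition \ref{technical}]
We use the notation of Section \ref{approx}. It suffices to show that the empty set is attainable. Indeed, we then have $w(\bg)=\bff$ for an admissible $\bg$ and some $\bff$ in the class of $f$, and any sufficiently late term of $\bg$ is the required tuple. We start from the marking $\Fix(u)$, which is attainable by Lemma \ref{start}.

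\medskip
{\bf Step 1: leaving the fixed points.}
Apply Lemma \ref{moves}(2), with the index $*$, to the sets $T_j$ in $\prec$-increasing order. By (S3), the only fixed points of $u$ that are introduced when $T_j$ is removed lie in sets $T_{j'}$ that are treated later. We reach an attainable marking disjoint from $T$. Apply the same rule to its intersection with $\Fix(u)$. By (S2), we obtain an attainable marking disjoint from $\Fix(u)$.

\medskip
{\bf Step 2: moving towards $P$.}
Define the \emph{depth} of a bump $B$ of $u$, and of each of its points, to be
$$\min_{1\leq j\leq n}\dist(B\cdot w_j,P).$$
The gaps of $P$ are bounded and there are finitely many types of bumps, so the depth takes finitely many values. The interval $B\cdot w_j$ is a bump of $w_j^{-1}ww_j$, and this element fixes $P$ pointwise. So $B\cdot w_j$ is disjoint from $P$, and its distance to $P$ is realised at an endpoint. In particular, $B$ has depth zero if and only if it has an endpoint in $T$.

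\medskip
{\bf Claim.} If $s\notin\Fix(u)$ has positive depth, then there are $q\in\Z$ and an index $j$ such that all the points $s\cdot w^qw_jw_i^{-1}$, for $i\neq j$, lie in bumps of smaller depth.

\medskip
Let $B$ be the bump containing $s$. Choose $j$ and an endpoint $t$ of $B$ such that the depth of $B$ equals $\dist(t\cdot w_j,P)$. Since the depth is positive, $t\notin T$. By (S2), for each $i\neq j$ the point $t\cdot w_jw_i^{-1}$ lies in a bump $B_i$ of $u$. The open interval $B_i\cdot w_i$ contains $t\cdot w_j$, so it contains points that are closer to $P$ than $t\cdot w_j$ is. Hence $B_i$ has smaller depth than $B$. The $u$-orbit of $s$ accumulates at $t$, so there is a $q$ such that $s\cdot w^qw_jw_i^{-1}\in B_i$ for all $i\neq j$. This proves the claim.

Now let $S$ be an attainable marking disjoint from $\Fix(u)$, and suppose that the maximal depth of its points is positive. For each point of maximal depth, choose locally a pair $(q,j)$ as in the claim. This splits these points into finitely many markings, on each of which $(q,j)$ is constant. To each of them in turn, apply parts (1) and (2) of Lemma \ref{moves}. The result is an attainable marking disjoint from $\Fix(u)$, all of whose points have depth below the previous maximum. After finitely many repetitions, we reach an attainable marking all of whose points have depth zero.

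\medskip
{\bf Step 3: removing what is left.}
This last marking is a union of $n$ markings, where the points of the $j$-th lie in bumps with an endpoint in $T_j$. Applying Lemma \ref{remove} to each of them, we conclude that the empty set is attainable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set of values of a word on $C_1\times\dots\times C_k$ is invariant under conjugation. So we may replace $w$ by a conjugate, and it suffices to obtain a conjugate of $f$ as a value. Take $w$ cyclically reduced. By the hypotheses, it involves at least two variables. After renumbering the variables and permuting $w$ cyclically, we may assume that $w$ begins with $x_1^{\pm1}$ and ends with a letter other than $x_1^{\pm1}$. Consider
$$\widetilde w=w(x_0^{-1}x_1x_0,x_2,\dots,x_k).$$
This word is obtained by replacing each maximal power $x_1^q$ in $w$ by $x_0^{-1}x_1^qx_0$. So it is cyclically reduced, has length at least $2$, and involves $x_0$. It is not a proper power, since setting $x_0=1$ turns it into $w$.

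Apply Proposition \ref{technical} to $\widetilde w$, with $f_l\in C_l$. The resulting tuple $(g_0^{-1}g_1g_0,g_2,\dots,g_k)$ lies in $C_1\times\dots\times C_k$, and $w$ sends it to a conjugate of $f$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{images} and \ref{ore}]
The word $v$ is surjective on $G_\rho$. This is clear if $v$ is conjugate to some $x_l^{\pm1}$. Otherwise it follows from Theorem \ref{main}, together with $v(1,\dots,1)=1$. So the values of $v^m$ are exactly the $m$-th powers. The word $x_1^mx_2^m$ is not a proper power, so it is surjective, and every element is a product of two $m$-th powers.

Choose locally an element $\lambda\in G_\rho$ that fixes each integer and has slope $2$ there. If $g^m=\lambda$ with $g\in G_\rho$, then $g$ fixes $0$ and has right slope $2^{1/m}$ at $0$. This forces $m=1$. Hence $v^m$ is not surjective for $m\geq2$, which completes the proof of Corollary \ref{images}.

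Corollary \ref{ore} follows from the case $w=[x_1,x_2]$ of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Remark \ref{sharp}]
The element $\lambda$ above is not a value of the trivial word or of any proper power. If $w$ is conjugate to some $x_l^{\pm1}$, then its values on $C_1\times\dots\times C_k$ lie in a single conjugacy class. This class cannot contain both $\lambda$ and $\lambda^2$, since only the second is a square.
\end{proof}

\end{document}
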